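\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\br}[1]{\left\langle #1 \right\rangle}
\newcommand{\Step}[1]{\smallskip\noindent \underline{Step #1:}}

\begin{document}
\title[Nonlinear Waves with a Repulsive Potential]{The Critical Power for Small-Amplitude Nonlinear Waves with a Repulsive Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlinear wave equation with a non-negative, repulsive potential in $n\geq 3$ space dimensions. Such a potential causes no growth in the linear problem, yet it can raise the critical power from the Strauss exponent to the conformal exponent $1+4/(n-1)$. If $|x|V(x)$ is eventually non-increasing along rays, we prove that small solutions are global for every energy-subcritical power above the conformal one. We then construct an arbitrarily small potential of this kind for which arbitrarily small Schwartz data blow up for every power below the conformal one. Similar examples show that the usual decay assumption on the potential cannot be relaxed to $O(|x|^{-\kappa})$ with $\kappa<2$, even if the potential is small and repulsive.
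\end{abstract}
\maketitle

\section{Introduction}
This paper is about small solutions of
\begin{equation}\label{we}
\left\{
\begin{array}{rll}
\d_t^2 u - \Delta u + V(x)u = F(u) \quad\quad &\text{in\: $\R^n \times (0,\infty)$} \\
u|_{t=0} = \phi, \quad \d_t u|_{t=0} = \psi \quad\quad &\text{in\: $\R^n$,}
\end{array}\right.
\end{equation}
where $n\geq 3$ and the model nonlinearity is $F(u)=|u|^p$ with $p>1$. We ask how far a non-negative potential can move the power that separates global existence from blow-up.

For $V\equiv 0$, that power is the Strauss exponent $p_n$, the positive root of
\[
(n-1)p^2=(n+1)p+2.
\]
This was found by John \cite{Jo} for $n=3$. In higher dimensions, blow-up for $p<p_n$ is due to Sideris \cite{Si}. Georgiev, Lindblad and Sogge \cite{GLS} proved global existence for $p_n<p\leq p_*$, where
\[
p_* = 1+\frac{4}{n-1}
\]
is the conformal power. The data need not have compact support \cite{As, DGK}. If they decay like $|x|^{-k}$, the borderline rate is $k=2/(p-1)$.

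The same picture holds for many potentials of size $|x|^{-\kappa}$ with $\kappa>2$. For $n=3$, global existence above $p_n$ was proved by Strauss and Tsutaya \cite{ST} for small potentials, and by Georgiev, Heiming and Kubo \cite{GHK} for non-negative potentials of compact support. Karageorgis \cite{Ka} treated small potentials in the radial case when $n\geq 4$. For the corresponding blow-up results, see \cite{YZ} and the recent paper \cite{ITW}. The inverse-square case is studied in \cite{DFW, DKS, GK}. There the critical power can exceed $p_n$, but this has only been observed for attractive potentials.

Karageorgis also showed that a negative eigenvalue of $-\Delta+V$ leads to blow-up for every $p>1$. Since attractive potentials with $\kappa<2$ have such eigenvalues, he concluded that the assumption $\kappa>2$ is almost necessary. This leaves open whether slow decay is harmful in itself, or only because it may create growing modes. We shall see that it is harmful in itself, and we determine the exact extent of the damage for a natural class of repulsive potentials.

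Write $r=|x|$ and $\br{x}=1+r$. Our hypothesis on the potential is that, for some $R>0$,
\begin{equation}\label{V}
V\in \mathcal{C}^1(\R^n),\qquad V\geq 0,\qquad \d_r V\leq 0,\qquad \d_r(rV)\leq 0 \quad\text{for } r\geq R.
\end{equation}
No symmetry or smallness is required. Examples are $V\equiv 0$, a repulsive Coulomb potential smoothed out at the origin, and $c(1+r^2)^{-\kappa/2}$ with $c>0$ and $\kappa>1$. For the nonlinear term, we assume
\begin{equation}\label{F}
F\in \mathcal{C}^1(\R),\qquad F(0)=0,\qquad |F'(u)|\leq C|u|^{p-1}.
\end{equation}
By a \emph{solution} we mean a distributional solution for which $(u,\d_tu)$ is bounded in $H^1\times L^2$ on bounded subsets of space-time. It is then weakly continuous in time, so its initial data are defined.

\begin{theorem}\label{et}
Let $n\geq 3$ and $p_*<p<\frac{n+2}{n-2}$, and assume \eqref{V} and \eqref{F}. If $(\phi,\psi)\in H^1\times L^2$ satisfies
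\begin{equation}\label{da}
\int_{\R^n} \br{x}\bigl(|\nabla\phi|^2+\psi^2+V\phi^2\bigr)\,dx\leq \e^2
\end{equation}
and $\e$ is small enough, then \eqref{we} has a global solution, with $\|\nabla_{t,x}u(t)\|_{L^2}\leq C\e$ for all $t\geq 0$.
\end{theorem}

Our main result says that $p_*$ cannot be lowered, however small the potential is.

\begin{theorem}\label{bt}
Let $n\geq 3$, $V_0>0$ and $1\leq \kappa<2$, and let $N\geq 0$ be an integer. There is a smooth potential $V$ which satisfies \eqref{V} and
\begin{equation}\label{Vd}
\sum_{|\alpha|\leq N}\br{x}^{|\alpha|}|\d^\alpha V(x)|\leq V_0\br{x}^{-\kappa},
\end{equation}
and which has the following property. Let $1<p<p_*$ and $F(u)=|u|^p$, and put
\begin{equation}\label{ks}
k_*=\frac{2}{p-1}+\frac{2-\kappa}{N+\kappa-1}\left(\frac{1}{p-1}-\frac{n-1}{4}\right),
\end{equation}
with $k_*=\infty$ if $\kappa=1$ and $N=0$. Then there are smooth functions $\phi,\psi$ with
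\begin{equation}\label{dd}
|\d^\alpha\phi(x)|+\br{x}|\d^\alpha\psi(x)|\leq C_{k,\alpha}\br{x}^{-k-|\alpha|}\qquad\text{for all $k<k_*$ and all $\alpha$,}
\end{equation}
such that there is no global solution with data $(\e\phi,\e\psi)$ for any $\e>0$.
\end{theorem}

Taking $\kappa=1$ and $N=0$, we obtain a potential whose critical power is exactly $p_*$.

\begin{corollary}\label{co}
For each $n\geq 3$ and $V_0>0$, there is a smooth repulsive potential with $0\leq V\leq V_0\br{x}^{-1}$ for which the following hold when $F(u)=|u|^p$. If $p_*<p<\frac{n+2}{n-2}$, every Schwartz pair gives a global solution after multiplication by a small enough constant. If $1<p<p_*$, there is a Schwartz pair none of whose positive multiples gives a global solution.
\end{corollary}

In three dimensions, for instance, John's exponent $1+\sqrt2$ is replaced by $3$.

\begin{rem}
Since $p<p_*$, the rate $k_*$ is always larger than $2/(p-1)$. Thus Theorem \ref{bt} gives blow-up for supercritical powers $p_n<p<p_*$ and data of supercritical decay. It follows that the assumption $\kappa>2$ in \cite{ST} cannot be replaced by any $\kappa<2$, even for repulsive potentials. The same is true of any extension of the existence theorem in \cite{Ka} to non-radial potentials.
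\end{rem}

\begin{rem}
The mechanism is as follows. The potential has a shallow valley along a ray, which confines a long wave train to a beam of width about $\sqrt t$. The beam decays like $t^{-(n-1)/4}$ instead of $t^{-(n-1)/2}$. When $p<p_*$, it eventually becomes larger than any solution of $\d_t^2u-\Delta u=|u|^p$ can be on a region of its shape. Inside the valley this does no harm, because the potential also acts as a mass and suppresses the non-oscillating response to $|u|^p$. The potential then drops abruptly, and the solution breaks down.
\end{rem}

\begin{rem}
Goldberg, Vega and Visciglia \cite{GVV} used repulsive potentials with a valley along a ray to disprove Strichartz estimates for the Schr\"odinger equation. The link between the conformal power and solutions concentrated on light-like boxes goes back to Lindblad and Sogge \cite{LS}, who studied rough data. Our multiplier is that of Dafermos and Rodnianski \cite{DR}, combined with one of Morawetz type \cite{Mo}. The first step in section \ref{BP} is an instance of the test function method \cite{MP}.
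\end{rem}

\begin{rem}
We do not treat $p=p_*$ or $p\geq\frac{n+2}{n-2}$. The potentials of Theorem \ref{bt} are not radial, and the data do not have compact support. We do not know whether blow-up can be arranged for all multiples of one compactly supported pair, nor whether $k_*$ is optimal when it is finite.
\end{rem}

Section \ref{pre} collects some elementary tools. Section \ref{ap} contains a weighted energy estimate which is used for both theorems, and Theorem \ref{et} is deduced from it in section \ref{ex}. In section \ref{gw} we build one valley and follow a nonlinear wave along it. In section \ref{BP} we show that this wave cannot be continued, and we prove Theorem \ref{bt}.

\section{Preliminaries}\label{pre}
Let $\Box=\d_t^2-\Delta$, and let $\nabla_T$ be the part of the gradient tangent to the spheres $|x|=r$. We set
\[
\nu=\frac{n-1}{2},\qquad q=p_*+1=2+\frac{2}{\nu},\qquad L=\d_t+\d_r,\qquad D=L+\frac{\nu}{r}.
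\]
Given $v$, we write $\tilde v(r,\omega)=r^\nu v(r\omega)$ for $\omega\in S^{n-1}$. Then $v^2dx=\tilde v^2\,dr\,d\omega$ and $L\tilde v=r^\nu Dv$. The Hardy inequalities
\[
\int \frac{v^2}{r^2}\,dx\leq C\int|\nabla v|^2dx,\qquad \int \frac{v^2}{r}\,dx\leq C\int r|\nabla v|^2dx
\]
will be used without comment.

All estimates are first derived for the truncated nonlinearities
\[
F_j(y)=F\bigl(\max(-j,\min(y,j))\bigr),
\]
which satisfy $|F_j(y)-F_j(y')|\leq C(|y|+|y'|)^{p-1}|y-y'|$ uniformly in $j$. If $0\leq V\leq C/r$, the map $u\mapsto F_j(u)-Vu$ is Lipschitz from $H^1$ to $L^2$. Compactly supported data in $H^1\times L^2$ then give a global solution of the truncated problem, which is continuous in that space and propagates with speed at most one. Suppose these solutions are bounded in $H^1\times L^2$ on $[0,T]$, uniformly in $j$. Then a subsequence converges to a solution of \eqref{we}, weakly in $H^1\times L^2$ at each time and strongly in $L^p_{\text{loc}}$.

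\begin{lemma}\label{un}
Let $1<p\leq p_*$ and $F(u)=|u|^p$. Suppose two solutions are defined in a truncated backward light cone on which $V$ is bounded. If their data agree on the base of the cone, then they agree in the cone.
\end{lemma}

\begin{proof}
Both solutions are in $L^q$ of the cone, because $q<\frac{2n}{n-2}$. Their difference $d$ solves $\Box d=Hd$ there, and $H\in L^{(n+1)/2}$ because $(p-1)(n+1)/2\leq q$. The Strichartz estimate $L^{q'}\to L^q$ for the Duhamel operator \cite{Str} and finite speed of propagation give $\|d\|_{L^q}\leq C\|H\|_{L^{(n+1)/2}}\|d\|_{L^q}$ on each initial portion of the cone. So $d=0$ on a short portion, and we iterate.
\end{proof}

\begin{lemma}\label{gn}
Let $v\in H^1(\R^n)$, let $\|\tilde v(r)\|$ denote the norm in $L^2(S^{n-1})$, and put $Q(v)=|\nabla_Tv|^2+v^2/r^2$. For $r,\varrho>0$ and $A_\varrho=\{\varrho\leq|x|\leq 2\varrho\}$, one has
\begin{gather}
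\|\tilde v(r)\|^2\leq C\min\Bigl(r\|\nabla v\|_{L^2}^2,\ \|v\|_{L^2}\|\nabla v\|_{L^2},\ \int|x||\nabla v|^2dx\Bigr),\label{g1}\\
\int_{|x|=r}|v|^q\,dS\leq C\|\tilde v(r)\|^{q-2}\int_{|x|=r}Q(v)\,dS,\label{g2}\\
\int_{A_\varrho}|v|^{\frac{2n}{n-2}}dx\leq C\|\nabla v\|_{L^2}^{\frac{2}{n-2}}\Bigl(\int_{A_\varrho}Q(v)\,dx\Bigr)^{\frac{n-1}{n-2}}.\label{g3}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{g1}, integrate $\d_rv$ or $\d_r(v^2)$ from $r$ to infinity and apply the Cauchy--Schwarz inequality. Inequality \eqref{g2} is the Gagliardo--Nirenberg inequality $\|f\|_{L^q}^q\leq C\|f\|_{L^2}^{q-2}\|f\|_{H^1}^2$ on $S^{n-1}$. By scaling, it is enough to prove \eqref{g3} for $\varrho=1$. There it follows, in polar coordinate charts, from the product form $\|f\|_{L^{2n/(n-2)}}\leq C\prod_i\|\d_if\|_{L^2}^{1/n}$ of Sobolev's inequality.
\end{proof}

\section{A Priori Estimates}\label{ap}
Let $G$ be the primitive of a truncated nonlinearity $F_j$ with $G(0)=0$. Let $u_0$ and $f_0$ be smooth functions of $(t,x)$ with compact support in $x$; they are allowed to be zero. Define
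\begin{equation}\label{G}
\G(t,x,y)=G\bigl(u_0(t,x)+y\bigr)-G\bigl(u_0(t,x)\bigr)-f_0(t,x)\,y.
\end{equation}
We write $\G_y$ and $\G_t$ for its partial derivatives and $\G_L=\G_t+\G_r$. Consider a solution $v$ of
\begin{equation}\label{ve}
(\Box+V)v=\G_y(t,x,v),\qquad 0\leq t\leq T,
\end{equation}
which is compactly supported and continuous in $H^1\times L^2$. In what follows, $\G$ and its derivatives are evaluated at $y=v(t,x)$. The quantities we shall control are
\begin{align*}
E&=\sup_{t\leq T}\int\bigl(v_t^2+|\nabla v|^2+Vv^2\bigr)dx, &
P&=\sup_{t\leq T}\int r\bigl(|Dv|^2+|\nabla_Tv|^2+Vv^2\bigr)dx,\\
B&=\int_0^T\!\!\int Q(v)\,dx\,dt, &
J&=\sup_{\tau\in\R}\int_{\{t-r=\tau,\ 0<t<T\}}r|L\tilde v|^2\,dr\,d\omega.
\end{align*}
Let $I_0$ be the integral in \eqref{da}, computed for the initial data of $v$.

\begin{prop}\label{me}
Suppose that either
\begin{itemize}
\item[(a)] $V$ satisfies \eqref{V}; or
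\item[(b)] $V=m(x)/r$, where $m\geq 0$ is smooth and $\d_rm\leq 0$.
\end{itemize}
Then one has
\begin{align}
E&\leq C\Bigl(I_0+\sup_{t\leq T}\int|\G|\,dx+\int_0^T\!\!\int|\G_t|\,dx\,dt\Bigr),\label{m1}\\
P+B+J&\leq C\Bigl(I_0+\sup_{t\leq T}\int r|\G|\,dx+\int_0^T\!\!\int\bigl(|\G|+|v\G_y|+r|\G_L|\bigr)dx\,dt\Bigr).\label{m2}
\end{align}
The constant $C$ depends only on $n$ and $V$ in case {\rm(a)}, and only on $n$ in case {\rm(b)}.
\end{prop}

\begin{proof}
Estimate \eqref{m1} follows from the energy identity, as $\G_yv_t=\d_t[\G(t,x,v)]-\G_t$.

For \eqref{m2}, we use the weight $\rho=r$ in case (b). In case (a), we take
\[
\rho=r+e^{KR}(1-e^{-Kr}),\qquad K=1+4\sqrt{V(0)}.
\]
In both cases $r\leq\rho\leq Cr$ and $1\leq\rho'\leq\rho/r$. The function $\tilde v$ satisfies
\[
(\d_t-\d_r)L\tilde v-r^{-2}\Delta_\omega\tilde v+\nu(\nu-1)r^{-2}\tilde v+V\tilde v=r^\nu\G_y.
\]
Put $\Gamma=r^{-2}\bigl(|\nabla_\omega\tilde v|^2+\nu(\nu-1)\tilde v^2\bigr)$, which is non-negative since $n\geq 3$. We multiply the equation by $2\rho L\tilde v$. After integration over $S^{n-1}$, the result is
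\begin{multline}\label{id}
(\d_t-\d_r)\bigl(\rho|L\tilde v|^2\bigr)+L\bigl(\rho\Gamma+\rho V\tilde v^2-2\rho r^{2\nu}\G\bigr)+\rho'|L\tilde v|^2+\Bigl(\frac{2\rho}{r}-\rho'\Bigr)\Gamma\\
=\d_r(\rho V)\,\tilde v^2-2(\rho r^{2\nu})'\G+2\nu\rho r^{2\nu-1}v\G_y-2\rho r^{2\nu}\G_L.
\end{multline}
Now integrate over $\{0<t<T',\ t-r<\tau\}$, where $T'\leq T$ and $\tau\in\R\cup\{\infty\}$. The axis contributes nothing because $\rho(0)=0$. Since $L$ is tangent to the cone $t-r=\tau$, that cone contributes only the flux of $\rho|L\tilde v|^2$, which has the favorable sign. To justify the computation, one first treats $\Box v$ as a given source in $L^1_tL^2_x$ and approximates by smooth solutions. The chain rule is then applied to the terms involving $V$ and $\G$.

In case (b) we have $\d_r(\rho V)\leq 0$. In case (a) we have $V\leq V(0)$, so \eqref{V} gives
\begin{equation}\label{er}
\d_r(\rho V)\leq V(0)\bigl(\mathbf 1_{r<R}+Ke^{KR}e^{-Kr}\bigr)\leq 2V(0)\,Ke^{KR}e^{-Kr}.
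\end{equation}
To absorb this error, let $h>0$ be a function of $r$ and $H(r)=\int_r^\infty h$. On a segment of an outgoing ray that starts at $r=r_1$, an integration by parts shows that
\begin{equation}\label{ha}
\int h\,\tilde v^2dr\leq 2H\tilde v^2\big|_{r=r_1}+4\int\frac{H^2}{h}\,|L\tilde v|^2dr.
\end{equation}
We apply this on all outgoing rays. These start either on the axis, where there is no boundary term, or at $t=0$. With $h=e^{-Kr}$, we find from \eqref{er} and the choice of $K$ that
\[
\iint\max\bigl(\d_r(\rho V),0\bigr)\,\tilde v^2\leq\frac12\iint\rho'|L\tilde v|^2+CI_0,
\]
the integrals being over $0<t<T$.

Take $\tau=\infty$ and $T'=T$ first. We conclude that $\iint(\rho'|L\tilde v|^2+\Gamma)$, and hence the error above, is bounded by the right side of \eqref{m2}. General $\tau$ and $T'$ then give the bounds for $P$ and $J$. Finally, \eqref{ha} with $h=r^{-2}$ bounds $\iint v^2/r^2$, and this completes the bound for $B$.
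\end{proof}

\section{Existence of solutions}\label{ex}

\begin{proof}[Proof of Theorem \ref{et}]
Cutting off the data increases the integral \eqref{da} by at most a constant factor. Let $u$ solve a truncated problem with cut-off data. We apply Proposition \ref{me} to $v=u$, with $u_0=f_0=0$. If we set
\[
\N^2=\e^2+E+P+B+J,\qquad X(T)=\sup_{t\leq T}\int\br{x}|u|^{p+1}dx+\int_0^T\!\!\int|u|^{p+1}dx\,dt,
\]
the proposition gives $\N^2\leq C(\e^2+X(T))$. We claim that
\begin{equation}\label{cl}
X(T)\leq C\N^{p+1}.
\end{equation}

By \eqref{g1}, we have $\|\tilde u(t,r)\|\leq C\N$ when $r\leq 1$ or $t=0$. Any other point is joined to one of these by an outgoing ray that stays in $r\geq 1$. Integrating $L\tilde u$ along this ray and using $J$, we get
\[
\|\tilde u(t,r)\|^2\leq C\N^2\log(2+r).
\]
For dyadic $\varrho$, let $Q_\varrho(t)=\int_{A_\varrho}Q(u)\,dx$. Then $\sum_\varrho Q_\varrho(t)\leq CE$. Moreover, the last bound and the definition of $P$ imply
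\begin{equation}\label{Qr}
Q_\varrho(t)\leq C\N^2\varrho^{-1}\log(2+\varrho),\qquad\varrho\geq 1.
\end{equation}
Therefore \eqref{g2} and \eqref{g3} give
\begin{align*}
\int_{A_\varrho}|u|^q dx&\leq C\N^{q-2}\bigl(\log(2+\varrho)\bigr)^{\frac{q-2}{2}}\,Q_\varrho(t),\\
\int_{A_\varrho}|u|^{\frac{2n}{n-2}}dx&\leq C\N^{\frac{4}{n-2}}\Bigl(\frac{\log(2+\varrho)}{1+\varrho}\Bigr)^{\frac{1}{n-2}}Q_\varrho(t).
\end{align*}
Since $q<p+1<\frac{2n}{n-2}$, H\"older's inequality yields some $c>0$ with
\[
\int_{A_\varrho}|u|^{p+1}dx\leq C\N^{p-1}(1+\varrho)^{-c}\,Q_\varrho(t).
\]
Summing over $\varrho$ and integrating in time, we bound the second term of $X(T)$ by $C\N^{p-1}B$. Multiplying by $1+\varrho$ and summing with the help of \eqref{Qr}, we bound the first term by $C\N^{p+1}$. This proves \eqref{cl}.

We thus have $X(T)\leq C(\e^2+X(T))^{(p+1)/2}$. The function $X$ is continuous, and $X(0)\leq C\e^{p+1}$ by \eqref{cl}, because $\N\leq C\e$ when $T=0$. For small $\e$, it follows that $X(T)\leq C\e^{p+1}$ and $\N\leq C\e$ for all $T$. In particular, $\|u(t)\|_{L^2}\leq\|\phi\|_{L^2}+C\e t$. These bounds do not depend on the truncation or the cut-off, so we may pass to the limit as in section \ref{pre}.
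\end{proof}

\section{Waves guided by the Potential}\label{gw}
In this section and the next, we fix $1<p<p_*$ and $\e>0$, and we take $F(u)=|u|^p$. Our constructions depend on a large parameter $Z$, and we set
\[
M=\exp\sqrt{\log Z}.
\]
Every power of $\log Z$ is then $M^{o(1)}$, and every power of $M$ is $Z^{o(1)}$. We write $X\lessapprox Y$ to mean $X\leq C(\log Z)^CY$, where $C$ depends only on $n,p,\e$.

We shall use the parabolic coordinates
\[
\xi=\frac{r+x_n}{2},\qquad\eta=\frac{r-x_n}{2}.
\]
They satisfy $\xi+\eta=r$ and $\nabla\xi\cdot\nabla\eta=0$, as well as $|\nabla\xi|^2=\d_r\xi=\xi/r$ and $|\nabla\eta|^2=\d_r\eta=\eta/r$. For functions of $\xi$ and $\eta$, one has
\begin{equation}\label{pc}
r\Delta=\xi\d_\xi^2+\nu\d_\xi+\eta\d_\eta^2+\nu\d_\eta,\qquad dx=c_n\,r(\xi\eta)^{\nu-1}d\xi\,d\eta.
\end{equation}

\subsection*{The valley}
Fix a smooth function $g$ with $0\leq g'\leq 1$, such that $g(y)=y$ for $0\leq y\leq 1$ and $g(y)=2$ for $y\geq 3$. Put
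\[
\mu(r)=M\Bigl(1+3\log\frac{2Z}{r}\Bigr),\qquad m^0(x)=\mu(r)+Mg(\eta/M),\qquad m_+=3M(1+\log 2Z).
\]
Then $r\d_rm^0=-3M+\eta g'(\eta/M)\leq 0$, and $M\leq m^0\leq m_+$ for $1\leq r\leq 2Z$. Let $m_-$ be any constant in $(0,1/M]$, and define
\begin{equation}\label{m}
m(x)=\left\{
\begin{array}{ccl}
m_+ &&\text{if\, $r\leq 1$}\\
m^0(x) &&\text{if\, $2\leq r\leq Z$}\\
m_- &&\text{if\, $r\geq Z+1$.}
\end{array}\right.
\end{equation}
In each of the two remaining shells, we take a convex combination of the adjacent expressions, using a fixed smooth monotone function of $r$ or of $r-Z$. The function $m$ is smooth and positive, $\d_rm\leq 0$, and $m\geq M$ for $r\leq Z$. All its derivatives are $O(m_+)$. Our model potential is
\[
W(x)=m(x)/r.
\]
Note that $W$ does not depend on $p$ or $\e$.

\subsection*{The beam}
Define the exponents
\begin{equation}\label{ls}
\la=\frac{(n-1)(p-1)}{4}\in(0,1),\qquad\sigma=\frac{1-\la}{p}\in(0,1),
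\end{equation}
and define $b$ and $a$ by
\begin{equation}\label{ab}
b=M^{\sigma-1},\qquad a^{p-1}Z^{1-\la}=b.
\end{equation}
Fix smooth nonzero functions $\alpha,\beta\geq 0$ on $[0,\infty)$ and $\R$, supported in $[0,1)$ and $(\frac14,\frac34)$, respectively. Let
\[
s=\frac{\xi-t-M^4}{M^2},\qquad c(\xi)=\xi^{-\nu/2}\exp\Bigl(-i\int_1^\xi\frac{\mu(y)}{2y}\,dy\Bigr),
\]
and define
\begin{equation}\label{u0}
u_0=\e a\,\operatorname{Re}\bigl(e^{i(\xi-t)}c(\xi)\bigr)\,\alpha(\eta/M)\,\beta(s),\qquad f_0=\Box u_0+\frac{\mu(r)+\eta}{r}\,u_0.
\end{equation}
We only use these functions for $0\leq t\leq 3Z/2$. Their size will be measured against
\[
\Theta=a\,r^{-\nu/2}\,\mathbf 1_{\{\eta\leq M,\ 1/4\leq s\leq 3/4\}}.
\]
On the support of $\Theta$, one has $t+M^4\leq r\leq t+M^4+M^2\leq 2Z$. Consequently,
\begin{equation}\label{t1}
f_0=(\Box+W)u_0\qquad\text{for}\quad 0\leq t\leq t_1:=Z-M^4-M^2.
\end{equation}
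From \eqref{pc} and \eqref{ab}, we also get
\begin{equation}\label{Th}
\|\Theta(t)\|_{L^2}\leq CaM^{1+\nu/2},\qquad r\Theta^{p-1}\leq Cb.
\end{equation}

\begin{lemma}\label{qm}
Each derivative of $u_0$ is $O(\Theta)$, uniformly in $Z$. In addition,
\[
|Lu_0|\lessapprox\frac{M}{r}\,\Theta,\qquad |f_0|+|\d_tf_0|+\frac rM|Lf_0|\lessapprox\frac{\Theta}{Mr}.
\]
\end{lemma}

\begin{proof}
We compute $f_0$ using \eqref{pc}. The terms of highest order cancel because $\xi+\eta=r$, and those of the next order cancel because $2i\xi c'+i\nu c=\mu(\xi)c$. What remains is
\begin{multline*}
rf_0=\e a\operatorname{Re}\Bigl(e^{i(\xi-t)}\Bigl[\bigl(\mu(r)-\mu(\xi)\bigr)c\alpha\beta-(\xi c''+\nu c')\alpha\beta+M^{-2}(2i\eta c-2\xi c'-\nu c)\alpha\beta'\\
+M^{-4}\eta c\alpha\beta''-\bigl(M^{-2}\eta\alpha''+\nu M^{-1}\alpha'\bigr)c\beta\Bigr]\Bigr).
\end{multline*}
On the support, $\eta\leq M$ and $\xi\geq M^4$. Hence $|\mu(r)-\mu(\xi)|=3M\log(r/\xi)\leq 3M^{-2}$, while $|c^{(j)}|\lessapprox(M/\xi)^j|c|$. Each term in the brackets is therefore $\lessapprox|c|/M$.

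Applying $\d_t$ preserves these bounds. Applying $L$ multiplies them by a factor $\lessapprox M/r$, since
\[
L(\xi-t)=-\frac\eta r,\qquad L\xi=\frac\xi r,\qquad L\eta=\frac\eta r,\qquad L(r/\xi)=0.
\]
The bounds for $u_0$ follow in the same way.
\end{proof}

The next result says that the nonlinear wave stays close to $u_0$ for the whole length of the valley. The proof uses the lower bound $m\geq M$ in an essential way.

\begin{prop}\label{pe}
For large $Z$, the equation $(\Box+W)u=|u|^p$ has a solution on $[0,t_1]$ with the same initial data as $u_0$, such that $v=u-u_0$ satisfies
\begin{equation}\label{vb}
\|v(t)\|_{L^2}+\|\d_tv(t)\|_{L^2}+M^{-1/2}\|r^{1/2}Dv(t)\|_{L^2}\lessapprox\delta:=b\,aM^{1+\nu/2}.
\end{equation}
\end{prop}

\begin{proof}
As explained in section \ref{pre}, it is enough to prove a uniform bound for the truncated problems. By \eqref{t1}, $v$ then solves \eqref{ve} with $V=W$ and zero data. It is supported in $r\leq t+M^4+M^2\leq Z$, where $rW\geq M$. For $T\leq t_1$, put
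\[
\N^2=E+\frac{P+B}{M}.
\]
This is a continuous function of $T$ which vanishes at $T=0$, and it satisfies $\|v(t)\|_{L^2}\leq\N$.

\Step{1} We bound the terms of order $p+1$ in $v$. By \eqref{g1}, we have $\|\tilde v(t,r)\|\leq C\N$. Also, $\int rQ(v)\,dx\leq P+C\|v\|_{L^2}\|\nabla v\|_{L^2}\leq CM\N^2$. Thus \eqref{g2} gives
\[
\sup_t\int r|v|^qdx+\int_0^T\!\!\int|v|^qdx\,dt\leq CM\N^q.
\]
The same expression with $v^2$ in place of $|v|^q$ is at most $2Z\N^2$. Since $p+1=2(1-\la)+q\la$, H\"older's inequality gives
\begin{equation}\label{s1}
\frac1M\Bigl(\sup_t\int r|v|^{p+1}dx+\int_0^T\!\!\int|v|^{p+1}dx\,dt\Bigr)\leq C\Bigl(\frac ZM\Bigr)^{1-\la}\N^{p+1}.
\end{equation}
By Sobolev's inequality, $\int|v|^{p+1}dx\leq C\N^{p+1}$ obeys the same bound.

\Step{2} We estimate the right sides of \eqref{m1} and \eqref{m2}. Lemma \ref{qm} and \eqref{Th} show that $\Theta^p+|f_0|\lessapprox b\Theta/r$, because $b\geq 1/M$. It follows from \eqref{G} that
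\[
|\G|+|v\G_y|\lessapprox\frac{b\Theta}{r}|v|+|v|^{p+1},\qquad
|\G_t|+\frac rM|\G_L|\lessapprox\frac{b\Theta}{r}|v|+\Theta|v|^p.
\]
Let $p_+=\max(p-2,0)$. By considering the ranges $|v|\leq\Theta$, $\Theta\leq|v|\leq M\Theta$ and $|v|\geq M\Theta$, one sees that
\[
\Theta|v|^p\leq\Theta^p|v|+M^{p_+}\Theta^{p-1}v^2+M^{-1}|v|^{p+1}.
\]
We add \eqref{m1} to $M^{-1}$ times \eqref{m2}. On the support of $\Theta$ we have $r\geq t+1$, so the time integrals of the terms that contain $\Theta$ cost only a factor $\log Z$. Using \eqref{Th} and \eqref{s1}, we arrive at
\begin{equation}\label{s2}
\N^2\lessapprox\delta\N+M^{p_+}b\,\N^2+(Z/M)^{1-\la}\N^{p+1}.
\end{equation}

\Step{3} We check that the last two terms are small. The coefficient $M^{p_+}b=M^{p_++\sigma-1}$ is a negative power of $M$. This is clear if $p\leq 2$. If $p>2$, it holds because $\sigma<1-\la\leq(3-p)/2$. Next, $\delta=aM^{\sigma+\nu/2}$, so \eqref{ls} and \eqref{ab} give
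\[
(Z/M)^{1-\la}\delta^{p-1}=M^{\sigma-1}\cdot M^{\la-1}\cdot M^{\sigma(p-1)+\la}=M^{-(1-\la)}.
\]
This is also a negative power of $M$. For large $Z$, a continuity argument in \eqref{s2} now yields $\N\lessapprox\delta$ up to $T=t_1$. This implies \eqref{vb}.
\end{proof}

\section{Blow-up due to the Potential}\label{BP}
The beam reaches the end of the valley at about time $t_1$. We show that no solution can continue it for much longer.

\begin{prop}\label{bu}
For large $Z$, the equation $(\Box+W)u=|u|^p$ has no solution in the region
\[
\Omega=\{(t,x):0\leq t\leq 2Z,\ \ 1+t<r<5Z-t\}
\]
whose initial data agree with those of $u_0$ for $1<r<5Z$.
\end{prop}

\begin{proof}
Suppose $u$ is such a solution. By Lemma \ref{un}, it agrees for $t\leq t_1$ with the solution of Proposition \ref{pe}. Hence $v=u-u_0$ satisfies \eqref{vb} on the slice $t=t_1$ of $\Omega$.

Put $\ell=Z/M$. We work in the box
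\[
\mathcal K=\{t_1\leq t\leq t_1+\ell,\ \ 0\leq s\leq 1,\ \ \eta\leq 2M\}\subset\Omega,
\]
on which $r$ is comparable to $Z$. Denote the amplitude and the cross-section of the beam there by
\[
A=aZ^{-\nu/2},\qquad\Sigma=(MZ)^\nu.
\]
The time slices of $\mathcal K$ have measure $O(M^2\Sigma)$, and
\begin{equation}\label{sz}
|\mathcal K|\leq CMZ\,\Sigma,\qquad A^{p-1}MZ=M^\sigma,\qquad\delta=bA(M^2\Sigma)^{1/2}.
\end{equation}
If $\chi$ is a $\mathcal C^2$ function on $t\geq t_1$ with support in $\mathcal K$, then
\begin{equation}\label{wk}
\iint|u|^p\chi=\iint u\,(\Box+W)\chi+\int_{t=t_1}(u\chi_t-u_t\chi)\,dx.
\end{equation}
We use this identity twice: first to show that $u$ is small in the box, and then to show that it is not.

\Step{1} Let $p'=p/(p-1)$ and $\chi=\zeta^{2p'}$, where
\[
\zeta=\alpha_1(\eta/M)\,\beta_1(s)\,\gamma_1\Bigl(\frac{t-t_1}{\ell}\Bigr).
\]
Here $\alpha_1,\beta_1,\gamma_1$ are fixed cut-offs with values in $[0,1]$. They equal $1$ on $[0,1]$, $[\frac14,\frac34]$ and $[0,\frac12]$, and they are supported in $[0,2)$, $(0,1)$ and $[0,1)$, respectively. We claim that
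\begin{equation}\label{I}
I:=\iint|u|^p\chi\leq CA\Sigma.
\end{equation}

On $\mathcal K$ we have $1-|\nabla\xi|^2=|\nabla\eta|^2=O(M/Z)$ and $\Delta\xi=\Delta\eta=O(1/Z)$. Since $M^2\ell=MZ$, it follows that $\Box\zeta$ and $\zeta_t^2-|\nabla\zeta|^2$ are both $O(1/(MZ))$. Therefore $|\Box\chi|\leq C(MZ)^{-1}\chi^{1/p}$, and Young's inequality gives
\[
\iint|u|\,|(\Box+W)\chi|\leq\frac I2+C\iint_{\mathcal K}\Bigl(\frac1{MZ}+W\Bigr)^{p'}.
\]
In the part of $\mathcal K$ where $t\geq t_1+M^2+1$, we have $r\geq Z+1$ and so $W\leq 1/(MZ)$. The other part has measure $O(M^4\Sigma)$, and $W\lessapprox M/Z$ there. Its contribution is negligible because $M=Z^{o(1)}$. By \eqref{sz}, the last integral is thus at most
\[
C(MZ)^{1-p'}\Sigma=CM^{-\sigma/(p-1)}A\Sigma.
\]

In the boundary term of \eqref{wk}, we write $u_t=Du-u_r-\nu u/r$ and integrate by parts in $r$. The term becomes
\[
\int_{t=t_1}\Bigl[u\Bigl(\chi_t-\chi_r-\frac\nu r\chi\Bigr)-\chi\,Du\Bigr]dx.
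\]
Since $\chi_t$ and $\chi_r$ are $O(M^{-2})$, we see from \eqref{vb} and \eqref{sz} that the contribution of $v$ is
\[
\lessapprox\bigl(M^{-2}+(M/Z)^{1/2}\bigr)\,\delta\,(M^2\Sigma)^{1/2}\lessapprox bA\Sigma.
\]
On the support of $u_0(t_1)$ we have $\chi_t=\chi_r=0$. By Lemma \ref{qm}, the contribution of $u_0$ is then $\lessapprox(M/Z)AM^2\Sigma$. Both contributions are $o(A\Sigma)$, and \eqref{I} follows.

\Step{2} We now apply \eqref{wk} to the oscillating test function
\[
\Psi=A^{-1}\,\gamma_1\Bigl(\frac{2(t-t_1)}{\ell}\Bigr)\,\d_tu_0,
\]
whose support lies in the set where $\chi=1$. Lemma \ref{qm} and \eqref{u0} give $|\Psi|+|\Psi_t|\leq C$ and $|(\Box+W)\Psi|\lessapprox M/Z=1/\ell$. Using H\"older's inequality, \eqref{I} and \eqref{sz}, we get
\begin{equation}\label{up}
\Bigl|\int_{t=t_1}(u_t\Psi-u\Psi_t)\,dx\Bigr|\lessapprox I+\ell^{-1}I^{1/p}|\mathcal K|^{1/p'}\lessapprox\bigl(M^{-2}+M^{-\sigma/p}\bigr)AM^2\Sigma.
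\end{equation}

On the other hand, the integral on the left can be evaluated. By \eqref{vb}, the contribution of $v$ is $\lessapprox\delta(M^2\Sigma)^{1/2}=bAM^2\Sigma$. As for $u_0$, it is the product of the envelope $\mathfrak a=\e a\,\xi^{-\nu/2}\alpha\beta$ and the cosine of a phase whose time derivative is $-1$. A direct computation gives
\[
(\d_tu_0)^2-u_0\,\d_t^2u_0=\mathfrak a^2+O(M^{-4}\Theta^2).
\]
By \eqref{pc}, the contribution of $u_0$ is therefore at least $c_0AM^2\Sigma$, where $c_0>0$ does not depend on $Z$. Comparing with \eqref{up}, we find
\[
c_0\lessapprox b+M^{-2}+M^{-\sigma/p}.
\]
This is false for large $Z$.
\end{proof}

It remains to place infinitely many rescaled valleys in a single potential.

\begin{proof}[Proof of Theorem \ref{bt}]
Let $Z_j$ be a rapidly increasing sequence with $Z_1$ large. We attach the index $j$ to the objects constructed for $Z=Z_j$, and we set
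\[
\Lambda_j=\bigl(M_j^2Z_j^{N+\kappa-1}\bigr)^{1/(2-\kappa)},\qquad h_j=m_{+,j}/\Lambda_j.
\]
Since $\Lambda_j\geq M_j^2$, we have $h_j\to 0$. We may therefore choose the sequence so that
\[
\Lambda_{j+1}\geq 10\Lambda_jZ_j,\qquad m_{-,j}:=\Lambda_jh_{j+1}\leq 1/M_j.
\]
Using these values of $m_{-,j}$ in \eqref{m}, define
\[
V(x)=\Lambda_j^{-2}W_j(x/\Lambda_j)=\frac{m_j(x/\Lambda_j)}{\Lambda_j\,r}\qquad\text{for}\quad\Lambda_j\leq r\leq\Lambda_{j+1}.
\]
For $r\leq\Lambda_1$, let $V$ be $h_1$ times a fixed smooth, radial, non-increasing function which equals $1/r$ for $r\geq 1$. The pieces fit together smoothly, and $rV$ is non-increasing along rays for $r\geq 1$. Hence \eqref{V} holds.

To check \eqref{Vd}, consider the shell $\Lambda_{j-1}(Z_{j-1}+1)\leq r\leq\Lambda_j(Z_j+1)$, with the inner radius replaced by $1$ when $j=1$. In this shell, $V=h_j/r$ for $r\leq\Lambda_j$. For $|\alpha|\leq N$, we have throughout the shell
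\[
r^{|\alpha|+\kappa}|\d^\alpha V|\leq Ch_jZ_j^N(\Lambda_jZ_j)^{\kappa-1}=C\,m_{+,j}M_j^{-2}.
\]
The right side is as small as we wish when $Z_1$ is large, and so is $h_1$. This proves \eqref{Vd}.

Now let $1<p<p_*$. Let $U_j$ be the function $u_0$ of \eqref{u0} for $Z=Z_j$ and $\e=1$, and define
\[
\phi(x)=\sum_j\Lambda_j^{-\frac2{p-1}}\,U_j(0,x/\Lambda_j),\qquad
\psi(x)=\sum_j\Lambda_j^{-\frac2{p-1}-1}\,(\d_tU_j)(0,x/\Lambda_j).
\]
The $j$th terms are supported where $\Lambda_jM_j^4\leq r\leq 2\Lambda_jM_j^4$. By Lemma \ref{qm}, on that set we have
\[
\br{x}^{k+|\alpha|}\bigl(|\d^\alpha\phi|+\br{x}|\d^\alpha\psi|\bigr)\leq C\Lambda_j^{k-\frac2{p-1}}\,a_j\,M_j^{C},
\]
where $C$ is independent of $j$. Moreover,
\[
\Lambda_j=Z_j^{\frac{N+\kappa-1}{2-\kappa}+o(1)},\qquad a_j=Z_j^{-\left(\frac1{p-1}-\frac{n-1}4\right)+o(1)}.
\]
The right side therefore tends to zero when $k<k_*$, and \eqref{dd} follows.

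Finally, suppose that the data $(\e\phi,\e\psi)$ give a global solution $u$ for some $\e>0$. The function
\[
\Lambda_j^{2/(p-1)}\,u(\Lambda_jt,\Lambda_jx)
\]
then solves $(\Box+W_j)u=|u|^p$ in the region $\Omega$ for $Z=Z_j$. Its initial data agree with those of $\e U_j$ for $1<r<5Z_j$. For large $j$, this contradicts Proposition \ref{bu}.
\end{proof}

\end{document}
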